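# Jordan blocks of monodromy and zeta functions with differential forms

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a complex polynomial in $n$ variables with $f(0)=0$. We show that every Jordan block of size $k$ of the monodromy of $f$ near $0$ yields a pole of order $k$ of the topological zeta function at $0$ of $f$ and some differential form. The form can be chosen so that all poles induce monodromy eigenvalues. We also determine, modulo $\mathbb Z$, the poles of each order that occur for arbitrary forms. Poles of order less than $n$ can be prescribed freely, whereas poles of order $n$ correspond exactly to Jordan blocks of size $n$ on the nearby cycles.

## Introduction

**0.1.** Let $f:(\mathbb C^n,0)\to(\mathbb C,0)$ be a nonzero polynomial. We say that a number $s_0$ *induces* $\exp(2\pi\sqrt{-1}s_0)$. Denote by $\kappa(\lambda)\in\{0,\dots,n\}$ the size of the largest Jordan block with eigenvalue $\lambda$ of the monodromy on the nearby cycles of $f$ near $0$; see (1.1). It is positive exactly when $\lambda$ is a monodromy eigenvalue at points arbitrarily close to $0$. It is at least the size of any Jordan block for $\lambda$ on the cohomology of the Milnor fibres at these points.

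The integrals $\int|f|^{2s}\varphi$, with $\varphi$ a $C^\infty$ test form supported near $0$, detect these numbers: the highest order of a pole inducing $\lambda$ is $\kappa(\lambda)$. This goes back to Barlet [Ba]; see [DLY], [LY] for the general statement.

**0.2.** Veys [Ve] started the search for an analogue for the topological zeta functions $Z_{top,P}(f,\omega;s)$, where $\omega$ is an algebraic $n$-form. He proved that each monodromy eigenvalue at $0$ is induced by a pole, for some $\omega$ and some point $P$ close to $0$, and he asked whether poles inducing no eigenvalue can be avoided. Némethi and Veys [NV] achieved this for curves, with a class of forms containing the standard form $dx$. Cauwbergs and Veys [CV] achieved it in all dimensions, without including $dx$. These results concern the set of eigenvalues.

As for orders, a pole of order $n$ for $\omega=dx$ is minus the log canonical threshold [NX] and yields a Jordan block of size $n$ [MTV]. For other forms there can be several poles of order $n$ [AG]. To our knowledge the converse problem, realizing Jordan blocks by multiple poles, was not treated in general.

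**0.3.** Our main result is the following.

**Theorem A.** *Let $\lambda\in\mathbb C$ and $1\le k\le\kappa(\lambda)$. There exists a polynomial $n$-form $\omega$ such that*

1. *$Z_{top,0}(f,\omega;s)$ has a pole of order exactly $k$ inducing $\lambda$;*
2. *every pole of $Z_{top,0}(f,\omega;s)$ induces a monodromy eigenvalue of $f$ at points arbitrarily close to $0$.*

There is no assumption on the singularities of $f$, and the zeta function is always taken at $0$ itself.

**0.4.** The proof has three parts. The first two describe which poles are possible at all.

**Theorem B.** *Let $n\geq2$, and let $B(s)$ be a monic polynomial whose roots are rational and of multiplicity at most $n-1$. There exist a polynomial $n$-form $\omega$ and an integer $M\ge0$ such that the denominator of $Z_{top,0}(f,\omega;s)$ is $B(s+M)\,Q(s)$, where $Q$ is prime to $B(s+M)$ and has only simple integer roots.*

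**Theorem C.** *There exists a polynomial $n$-form $\omega$ such that $Z_{top,0}(f,\omega;s)$ has a pole of order $n$ inducing $\lambda$ if and only if $\kappa(\lambda)=n$.*

Since $1$ is always an eigenvalue, Theorem B gives a *single* form whose poles induce precisely the monodromy eigenvalues at $0$. So for $n\geq2$ the principle proposed in [Ve, 2.5 and 3.7] holds with one form.

The two theorems also show that, for unrestricted forms, the possible classes of poles reflect the monodromy only in order $n$. In that order we can no longer prescribe the poles. The third part (Theorem 4.1) removes the unwanted ones by cancelling their principal parts exactly.

**0.5.** Our forms need not include $dx$, so the monodromy conjecture does not follow. When $k=n$, we do not control the orders of the poles that induce eigenvalues on $H^0$ of the Milnor fibre. Apart from this, (0.1) has an exact analogue (Corollary 4.4). The examples in §5 show that $M$ and $Q$ are needed in Theorem B, and that in general no single form realizes all Jordan blocks of size $n$.

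## 1. Monodromy, zeta functions and models

**1.1.** Let $\psi_{f,\lambda}$ be the $\lambda$-part of the perverse sheaf of nearby cycles of $f$, with monodromy $T$. We define $\kappa(\lambda)$ as the least $k\ge 0$ such that $(T-\lambda)^k=0$ on $\psi_{f,\lambda}$ in a neighbourhood of $0$. We use it only through the following result.

**Theorem** [LY, §1.3.2]. *Let $V$ be a small enough Zariski neighbourhood of $0$. Then $\kappa(\lambda)$ is the highest order of a pole inducing $\lambda$ of the functions $\int|f|^{2s}\varphi$, where $\varphi\in C_c^\infty(V)$.*

Let $d$ be the greatest common divisor of the multiplicities of the components of $\operatorname{div}f$ through $0$. The $d$-th roots of unity are the eigenvalues on $H^0$ of the Milnor fibre at $0$.

For $n=1$, Theorems A and C follow by considering the forms $x^{i-1}dx$. From now on $n\ge2$.

**1.2.** Put $U=\mathbb C^n\setminus f^{-1}\{0\}$. A *form* is a nonzero algebraic $n$-form that is regular on $U$. A *resolution* of $(f,\omega)$ is a projective birational morphism $\pi:Y\to\mathbb C^n$, with $Y$ smooth, such that the components $E_i$ of $\operatorname{div}\pi^*f$ and $\operatorname{div}\pi^*\omega$ together have simple normal crossings. Let $N_i$ and $\nu_i-1$ be the multiplicities of $E_i$ in these two divisors. We call $E_i$ *vertical* if $N_i>0$, and then $\nu_i/N_i$ is its *ratio*.

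With $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$, the function
$$Z(\omega;s):=Z_{top,0}(f,\omega;s)=\sum_I\chi(E_I^\circ\cap\pi^{-1}\{0\})\prod_{i\in I}\frac1{\nu_i+sN_i}$$
is independent of the resolution [DL], [Ve, 1.5]. Since $Z(f^M\omega;s)=Z(\omega;s+M)$, any form can be made polynomial at the cost of an integer shift of the poles.

We will use that resolution of singularities can be performed without modifying the locus where the variety is smooth and the divisor has simple normal crossings [Ko, 10.45].

**1.3.** A *model* is a composition $X\to\mathbb C^n$ of blowing-ups of closed subschemes lying over $f^{-1}\{0\}$. It may be singular. We write $D$ for the reduced inverse image of $f^{-1}\{0\}$, and call divisors supported on $D$ vertical. Every model carries a vertical ample Cartier divisor.

Suppose that the resolution $Y$ dominates $X$. For $p\in X$ over $0$, define $Z_p(\omega;s)$ by the formula above, with $\pi^{-1}\{0\}$ replaced by the fibre over $p$. Additivity of $\chi$ gives the following.

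$(*)$ *For a finite set $\Sigma$ of such points, $Z-\sum_{p\in\Sigma}Z_p$ is a $\mathbb Q$-linear combination of products $\prod_{i\in I}(\nu_i+sN_i)^{-1}$, where the $E_i$, $i\in I$, are vertical and have a common point not lying over $\Sigma$.*

**1.4.** Let $A$ be a vertical Cartier divisor on $X$. Sections of $\mathcal O(A)$ are regular functions on $U$. Suppose that $\mathcal O(A)$ is globally generated, and let $g$ be general in a finite-dimensional generating space of sections. By Bertini's theorem $Y$ is also a resolution of $(f,g\omega)$. For vertical $E$ the number $\nu_E$ is replaced by $\nu_E-\operatorname{ord}_EA$. Moreover $g$ is a unit at any point outside $\operatorname{supp}A$ that is fixed in advance.

This use of general sections comes from [Ve, §3]. We will use it to make ratios integral; compare [CV].

## 2. Poles of order less than $n$

**2.1.** Take coordinates $(y,x_1,\dots,x_{n-1})$ and positive integers $a,b,m$ and $j\le n-1$. Put
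$$h=y^b+(x_1\cdots x_j)^a+\sum_{i\le j}x_i^{2aj}+\sum_{l>j}x_l,\qquad \phi=h^m\prod_{l>j}x_l .$$
We call $\phi$ an *elementary germ of type $j$*. Let $G(\sigma)$ be the topological zeta function at the origin, in the variable $\sigma$, of the function $y$ and the form $\phi\,\frac{dy}y\wedge dx$. We set
$$r=n-1-j,\qquad e=\gcd(a,b),\qquad \mu=m+2r,\qquad\gamma=b\Big(\mu+\frac1a\Big).$$

**2.2. Proposition.** *The pair above has a resolution that is an isomorphism over a punctured neighbourhood of the origin. The function $\sigma(\sigma+\gamma)^jG(\sigma)$ is a polynomial, and the coefficient of $(\sigma+\gamma)^{-j}$ in $G$ is*
$$c=\frac1a\Big(\frac b{2a}\Big)^{j-1}\Big(-\frac12\Big)^{r}\frac m{m+1}\Big(\frac{a^2(1+\mu)}{1+a\mu}-e^2\Big).$$
*The first assertion and the function $G$ are unaffected when terms of high enough order are added to the factors $h$ and $x_l$, $l>j$.*

*Proof.* Let $\tau_0$ be the simplex spanned by the exponents of $y^b$, of $(x_1\cdots x_j)^a$ and of the $x_l$, $l>j$. We index its vertices by $\Lambda=\{0,1,j+1,\dots,n-1\}$, in this order.

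The Newton polyhedron of $h$ meets all coordinate axes. It has $j$ compact facets, namely the simplices spanned by $\tau_0$ and the exponents of all but one of the $x_i^{2aj}$. Only their vertices carry monomials, so $h$ is nondegenerate. A regular subdivision of the dual fan which preserves the proper faces of the orthant gives the required resolution. After a perturbation of high order we take the perturbed $x_l$ as coordinates, and $h$ has the same principal part. The formula below then shows that $G$ is unchanged.

For $v=(v_y,v_1,\dots,v_{n-1})\in\mathbb R_{\ge0}^n$ put
$$\ell(v)=\sigma v_y+\sum_{i\le j}v_i+2\sum_{l>j}v_l+m\operatorname{ord}_vh .$$
For a compact face $\tau$, let $V_\tau$ be its normalized lattice volume. Let $J_\tau$ be the integral of $\exp(-\ell)$ over its dual cone, for the lattice measure and $\sigma>0$. The formula of Denef and Loeser [DL, Théorème 5.3] reads
$$G=\sum_{\dim\tau=0}J_\tau+\frac m{m+1}\sum_{\dim\tau\ge1}(-1)^{\dim\tau}V_\tau J_\tau .$$
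(The monomial factor of our form only changes the numbers $\nu$ of the toric divisors, as recorded in $\ell$.)

On the coordinate vectors $\ell$ takes the values $\sigma$, $1$, $2$. On the normal of a compact facet, scaled so that $v_y=1$, it takes the value $\sigma+\gamma$. Triangulating the dual cones without new rays, we see that $\sigma(\sigma+\gamma)^jG$ is a polynomial. We also see that only faces of $\tau_0$ contribute to $c$.

Consider the face with vertex set $P\subset\Lambda$. Its volume $V_P$ is $e$ if $\{0,1\}\subset P$, and $1$ otherwise. Put
$$t_0=bv_y,\quad t_1=a\sum_{i\le j}v_i,\quad t_l=v_l,\qquad\theta_0=\frac\sigma b,\quad\theta_1=\frac1a,\quad\theta_l=2\qquad(l>j).$$
The dual cone is described, with a parameter $t\ge0$, by $t_l=t$ for $l\in P$, by $w_l:=t_l-t\ge0$ for $l\notin P$, and by $v_i\ge t/(2aj)$ for $i\le j$. On it
$$\ell=ut+\sum_{l\notin P}\theta_lw_l,\qquad\text{where } u=m+\sum_{l\in\Lambda}\theta_l=\frac{\sigma+\gamma}b.$$
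Integrating over the $(v_1,\dots,v_j)$ with given sum, the lattice measure becomes
$$\frac{V_P}{ab}\,\frac1{(j-1)!}\Big(\frac t{2a}+\frac{w_1}a\Big)^{j-1}dt\prod_{l\notin P}dw_l ,$$
where $w_1=0$ if $1\in P$. Hence
$$J_P=\frac{V_P}{ab}(2a)^{1-j}\,u^{-j}\prod_{l\notin P}\theta_l^{-1}+O(u^{1-j}).$$

Write $\theta_P=\prod_{l\in P}\theta_l$ and $V_\emptyset=1$. At $u=0$ we have $\sum\theta_l=-m=-\frac m{m+1}(1-\sum\theta_l)$. So the coefficient of $u^{-j}$ in $G$ is $(2a)^{1-j}/(ab)$ times
$$-\frac m{m+1}\,\frac1{\theta_\Lambda}\sum_{P\subset\Lambda}(-1)^{|P|}V_P^2\,\theta_P=-\frac m{m+1}\Big(-\frac12\Big)^r\,\frac{1-\theta_0-\theta_1+e^2\theta_0\theta_1}{\theta_0\theta_1}.$$
Substituting $\theta_0+\theta_1=-\mu$ and $\theta_0\theta_1=-(1+a\mu)/a^2$, and multiplying by $b^j$, yields $c$. $\square$

**2.3. Lemma.** *Fix integers $N\ge1$ and $1\le j\le n-1$, and $\beta\in\mathbb Q$. Consider the elementary germs of type $j$ with $\gamma\equiv N\beta \bmod N\mathbb Z$.*

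1. *There are such germs with $c\ne0$ and $\gamma$ arbitrarily large.*
2. *If $N\beta\notin\mathbb Z$, then every rational number is a finite sum of their coefficients $c$, repetitions being allowed.*

*Proof.* Choose a positive fraction $b'/a'\equiv N\beta\bmod N\mathbb Z$, in lowest terms. With $a=ea'$ and $b=eb'$ we have $\gamma=eb'\mu+b'/a'$. So the congruence holds whenever $N$ divides $e\mu$.

First take $e=2a'N$ and $m$ arbitrary. The last factor of $c$ is negative for all $\mu\ge1$, because $a'^2(1+\mu)<1+ea'\mu$. This proves (1).

That factor equals $-e^2$ at $\mu=-1$. In all cases it is therefore finite and nonzero at $\mu=2r-1$, so $c$ is a rational function of $m$ with a pole at $m=-1$. Taking $m=p^i-1$, we obtain coefficients of arbitrarily negative $p$-adic valuation, for each prime $p$.

If $N\beta\notin\mathbb Z$, then $a'\ge2$. Taking $e=1$ and $\mu$ divisible by $N$ now makes the last factor positive. The semigroup generated by the coefficients thus contains rational numbers of both signs, and hence is a group. A subgroup of $\mathbb Q$ on which every $p$-adic valuation is unbounded below equals $\mathbb Q$. $\square$

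**2.4.** The next lemma inserts elementary germs into a given form.

**Lemma.** *Let $A$ be a vertical ample Cartier divisor on a model $X$, and let $Y\to X$ be a resolution of $(f,\omega)$. Let $p_k$ be finitely many distinct points of $X$ over $0$, near which $Y\to X$ is an isomorphism, and suppose that $p_k$ lies on only one component $E_k$ of the resolution. Attach to each $p_k$ an elementary germ, with zeta function $G_k$.*

*Then there are arbitrarily large and divisible integers $t$ for which there exist a regular function $g$ on $U$ and a resolution $Y'\to Y$ of $(f,g\omega)$, which is an isomorphism outside the $p_k$, such that:*

1. *for each vertical $E\subset Y$, the number $\nu_E$ is replaced by $\nu_E'=\nu_E-t\operatorname{ord}_EA$;*
2. *$Z_{p_k}(g\omega;s)=G_k(\nu'_{E_k}+sN_{E_k})$.*

*We can take $g$ to be a unit at a given point outside $\operatorname{supp}A$ and different from the $p_k$.*

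*Proof.* Choose coordinates $(y,x)$ at $p_k$ with $E_k=\{y=0\}$, and trivialize $\mathcal O(A)$ there by a power of $y$. Fix a large integer $C$. By Serre's theorems, for $t_0\gg0$ the sheaves $\mathfrak m_{p_k}^C(t_0A)$ are globally generated and have vanishing $H^1$.

Let $\psi$ be one of the factors $h$, $x_l$ of the germ attached to $p_k$. The sections of $\mathcal O(t_0A)$ congruent to $\psi$ modulo $\mathfrak m_{p_k}^C$ form a nonempty affine space. The linear system that it spans has $p_k$ as its only base point. For all $k$ and $\psi$, choose successively a general member $g_\psi$ of this space. By Bertini's theorem, outside the $p_k$ their zero divisors on $Y$ are smooth and have normal crossings with each other and with the previous components. Each $g_\psi$ is nonzero at the other marked points.

Let $g$ be the product of the $g_\psi$, each raised to the exponent of $\psi$ in its germ. It is a section of $\mathcal O(tA)$ for a multiple $t$ of $t_0$, and (1) holds. Near $p_k$ we have, up to units, $f=y^{N_{E_k}}$ and $g\omega=y^{\nu'_{E_k}}\phi\,\frac{dy}y\wedge dx$, with $\phi$ a perturbation of the elementary germ. Proposition 2.2 gives $Y'$ and (2). $\square$

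**2.5.** *Proof of Theorem B.* Write $B(s)=\prod_k(s+\beta_k)^{j_k}$ with distinct $\beta_k$. Take a smooth model on which $D$ has simple normal crossings and has a component over $0$, of multiplicity $N$ say. Blow up one general point of this component for each $k$. We obtain a model $Y$ with disjoint exceptional divisors $E_k$, all of multiplicity $N$. Subtracting $\sum E_k$ from a large multiple of the pull-back of a vertical ample divisor, we get a vertical ample divisor $A$ on $Y$ with $\operatorname{ord}_{E_k}A$ independent of $k$.

By Lemma 2.3(1), choose elementary germs of type $j_k$ with $c_k\neq0$, such that $\rho_{E_k}:=\beta_k-\gamma_k/N$ is an integer smaller than all $\beta_l$. For the remaining components $E$ of $D$ choose distinct integers $\rho_E$, smaller than all $\rho_{E_k}$. For $t\gg0$ the sheaf
$$\mathcal O\Big(K_Y+D-\sum_E\rho_EN_EE+tA\Big)$$
is globally generated. A general section is a form for which $Y$ is a resolution, with ratios
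$$\rho_E-t\operatorname{ord}_E(A)/N_E .$$

Apply Lemma 2.4 with $X=Y$, at general points $p_k\in E_k$. We obtain a form $\omega$ whose ratios on $Y$ are given by the same formula, with a larger $t$. We take this $t$ divisible by all $N_E$, so that these ratios are integers. Put $M=-t\operatorname{ord}_{E_k}(A)/N$.

For $t$ large, intersecting components of $D$ have different ratios, and no ratio equals a number $\beta_l+M$. Indeed, each difference in question is an affine function of $t$ that is nonzero at $t=0$. By $(*)$, the function
$$Z(\omega;s)-\sum_kG_k\big(N(s+\rho_{E_k}+M)\big)$$
has only simple integer poles, different from the $-\beta_l-M$. The $k$-th summand has a pole of order exactly $j_k$ at $-\beta_k-M$. Its only other possible pole is a simple one at $-\rho_{E_k}-M$. Finally we multiply $\omega$ by a high power of $f$. $\square$

## 3. Poles of order $n$

**3.1.** Let $\pi:Y\to\mathbb C^n$ be projective and birational, with $Y$ smooth and $\operatorname{div}\pi^*f$ having simple normal crossings. A *corner* is a point $P$ over $0$ that lies on $n$ vertical components. At each corner we fix analytic coordinates $z$ with $\pi^*f=z^N=\prod z_i^{N_i}$. For $\alpha\in\mathbb Q$, let $r_P(\omega,\alpha)$ be the coefficient of $z^{\alpha N}\frac{dz}z$ in the expansion of $\pi^*\omega$. It is zero if $\alpha N\notin\mathbb Z^n$.

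We call $P$ *flat of ratio $\alpha$* for $\omega$ if $\pi^*\omega$ is a unit times $z^{\alpha N}\frac{dz}z$. On a resolution of $(f,\omega)$, the coefficient of $(s+\alpha)^{-n}$ in $Z(\omega;s)$ is the sum of the positive numbers $1/\prod N_i$ over the flat corners of ratio $\alpha$. A flat corner on any $Y$ as above survives on a suitable resolution. Therefore $-\alpha$ is a pole of order $n$ if and only if some $Y$ has a flat corner of ratio $\alpha$.

**3.2. Lemma.** *Fix $Y$ as in (3.1). Then $\kappa(\lambda)=n$ if and only if $r_P(\omega,\alpha)\ne0$ for some polynomial form $\omega$, some corner $P$, and some $\alpha$ such that $-\alpha$ induces $\lambda$.*

*Proof.* Shrink $V$ in (1.1) so that all $n$-fold points of $\operatorname{div}\pi^*f$ over $V$ lie over $0$. Compute $\int|f|^{2s}\varphi$ on $Y$ with a partition of unity. Only the charts at corners can give a pole of order $n$.

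The coefficient of $(s+\alpha)^{-n}$ in $\int|z^N|^{2s}\eta$ is a positive multiple of the Taylor coefficient of $\prod|z_i|^{2(\alpha N_i-1)}$ in the test function $\eta$. Let $\sum\varphi_{ab}x^a\bar x^b$ be the Taylor series of $\varphi$ at $0$. The coefficient of $(s+\alpha)^{-n}$ in $\int|f|^{2s}\varphi$ is then the finite sum
$$\sum_Pc_P\sum_{a,b}\varphi_{ab}\,r_P(x^adx,\alpha)\,\overline{r_P(x^bdx,\alpha)},\qquad c_P>0 .$$
If it is nonzero, then some $r_P(x^adx,\alpha)$ is nonzero. Conversely, if $\varphi=|g|^2$ near $0$, it equals $\sum_Pc_P|r_P(g\,dx,\alpha)|^2$. We conclude by (1.1). $\square$

**3.3.** The numbers $r_P$ are periods over small tori. For $\omega=dx$ such periods were used to pass from poles to monodromy; see [MTV], [Es]. For the opposite direction we use Hodge theory.

*Proof of Theorem C.* A pole of order $n$ inducing $\lambda$ gives a flat corner, and hence $\kappa(\lambda)=n$ by Lemma 3.2.

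Suppose now that $\kappa(\lambda)=n$. Take for $Y$ a model, and take $\omega$, $P$, $\alpha$ as in Lemma 3.2. Write $\alpha=c/e$ in lowest terms, so that $e$ divides all $N_i$ at $P$. Consider the smooth variety
$$\tilde U=\{(x,w)\mid w^e=f(x)\ne0\}.$$
The normalization of $Y$ in $\tilde U$ is étale over $P$. Fix a point $\tilde P$ above $P$. Choose a smooth compactification of $\tilde U$, with normal crossings boundary, that contains a neighbourhood of $\tilde P$.

Near $\tilde P$, the function $w^c$ is a constant multiple of $z^{\alpha N}$. Hence $w^{-c}\omega$ has a nonzero integral over the torus $\Theta=\{|z_1|=\dots=|z_n|=\varepsilon\}$ around $\tilde P$.

We use three facts on the mixed Hodge structure of $H=H^n(\tilde U,\mathbb C)$; see [De, 3.1–3.2].

- $F^nH$ is the space of $n$-forms with logarithmic poles along the boundary.
- $\operatorname{Gr}^W_{2n}H$ has type $(n,n)$, so $H=F^nH+W_{2n-1}H$.
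- Integration over $\Theta$ is a multiple of the $n$-fold residue at $\tilde P$, so it vanishes on $W_{2n-1}H$.

The covering group of $\tilde U\to U$ preserves both filtrations. So there is a logarithmic form with nonzero integral over $\Theta$ in the same eigenspace as $w^{-c}\omega$. It can be written as $w^{-c}\omega'$, with $\omega'$ regular on $U$. Being logarithmic with nonzero residue, it is a unit times $dz/z$ at $\tilde P$. Thus $P$ is flat of ratio $\alpha$ for $\omega'$, and $f^M\omega'$ is the required form for $M\gg0$. $\square$

## 4. Removing unwanted poles

**4.1. Theorem.** *Suppose that $\kappa(\lambda)=n$. There is a polynomial form $\omega$ such that $Z(\omega;s)$ has a pole of order $n$ inducing $\lambda$, and all its poles of order less than $n$ belong to $\frac1d\mathbb Z$.*

We first concentrate all non-integer ratios over one point $q$ of a model. Multiplication by units at $q$ does not alter the contribution of $q$. Its unwanted poles can then be cancelled by elementary germs placed elsewhere.

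**4.2. Proposition.** *Suppose that $\kappa(\lambda)=n$. There exist a model $X$, a point $q\in X$ over $0$, a form $\omega_1$ and a resolution $Y\to X$ of $(f,\omega_1)$ with the following properties.*

1. *If $g$ is regular on $U$ and a unit at $q$, then $Z(g\omega_1;s)$ has a pole of order $n$ inducing $\lambda$.*
2. *Every vertical component of $Y$ that is not contracted to $q$ has integer ratio.*
3. *There is a finite set $\mathcal E$ of prime divisors of $X$, lying over $0$ and not contained in the singular locus of $X$, such that $\gcd_{E\in\mathcal E}N_E$ divides $d$.*
4. *There is a vertical ample Cartier divisor $A_0$ on $X$ with $q\notin\operatorname{supp}A_0$ and $\operatorname{ord}_EA_0>0$ for all $E\in\mathcal E$.*

*Proof.* By Theorem C some polynomial form $\omega_0$ has a flat corner $P$, of ratio $\alpha$ with $-\alpha$ inducing $\lambda$. The corners created by blowing up a flat corner are again flat of the same ratio. After $n$ such blowing-ups we may assume that the $n$ components $F_i$ through $P$ all lie over $0$. Let $\mathfrak m$ be the ideal of $0\in\mathbb C^n$, and fix an integer $R$ with
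$$R\operatorname{ord}_{F_i}\mathfrak m>N_{F_i}\qquad\text{for all } i .$$

*The model.* Let $X_0$ be the blowing-up of the ideal $(f)+\mathfrak m^{2R}$, and let $H$ be $\operatorname{div}f$ minus the exceptional Cartier divisor. Then $H$ is vertical, effective, ample and globally generated. Its complement is the chart $\operatorname{Spec}\mathbb C[x][\mathfrak m^{2R}/f]$.

The functions in $\mathfrak m$ and in $\mathfrak m^{2R}/f$ are regular at $P$ and vanish there. So a neighbourhood of $P$ maps to this chart, and $P$ maps to the unique point $q$ where all these functions vanish. For any vertical prime divisor $E$ over $\mathbb C^n$:

- if $N_E<2R\operatorname{ord}_E\mathfrak m$, the centre of $E$ on $X_0$ is $q$;
- if $N_E>2R\operatorname{ord}_E\mathfrak m$, then $\operatorname{ord}_EH>0$.

Let $S$ be a component of $\operatorname{div}f$ through $0$. On a resolution on which $\mathfrak m$ becomes invertible, the strict transform of $S$ meets a component $F$ lying over $0$. Along a component of the intersection, take the monomial valuation with weight $1$ on $F$ and weight $i$ on $S$. It defines a divisor $E$ over $0$ with $N_E=N_F+iN_S$ and $\operatorname{ord}_E\mathfrak m=\operatorname{ord}_F\mathfrak m$. Let $\mathcal E$ consist of these divisors, for all $S$ and two consecutive large values of $i$. Then $\gcd_{E\in\mathcal E} N_E$ divides $d$, and $\operatorname{ord}_EH>0$ for $E\in\mathcal E$.

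Repeatedly blowing up the centre of a divisorial valuation eventually makes it a prime divisor, with regular local ring [KM, Lemma 2.45]. Doing this for all $E\in\mathcal E$ gives $X\to X_0$, with all centres over $H$. Thus $X$ has an ample Cartier divisor supported over $H$, and adding a multiple of $H$ gives $A_0$. This proves (3) and (4).

*The form.* Let $Y_1\to X$ be a smooth model on which $D$ has simple normal crossings and $\mathfrak m$ becomes invertible. Choose a vertical divisor $A_1$ on $Y_1$ such that $K_{Y_1}+D+A_1$ is globally generated and each $\operatorname{ord}_EA_1$ is divisible by $N_E$. Let $M$ be large and divisible by all these $N_E$. The invertible sheaf
$$\mathcal L=\mathfrak m^{RM}\cdot\mathcal O(K_{Y_1}+D+A_1)$$
is globally generated. A general section $\omega_2$ is a form for which $Y_1$ is a resolution, with $\nu_E=RM\operatorname{ord}_E\mathfrak m-\operatorname{ord}_EA_1$. All its ratios are integers. We put
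$$\omega_1=f^M\omega_0+\omega_2 .$$

Near $P$, the function $\omega_2/(f^M\omega_0)$ is regular outside the $F_i$. Its order along $F_i$ is at least $M(R\operatorname{ord}_{F_i}\mathfrak m-N_{F_i})$ minus a constant independent of $M$. So it vanishes at $P$ for $M$ large, and $P$ is flat of ratio $\alpha+M$ for $\omega_1$. A unit at $q$ is a unit at $P$, which gives (1).

If a component $E$ of $D\subset Y_1$ is not contracted to $q$, then
$$\nu_E\le \tfrac12MN_E-\operatorname{ord}_EA_1<MN_E$$
for $M$ large. Outside the fibre over $q$, the form $f^M\omega_0$ is therefore a section of $\mathcal L$ that vanishes on $D$. There $\omega_1$ and $\omega_2$ have the same restriction to $D$ as sections of $\mathcal L$. Hence, at all points of $D$ not over $q$, the pair $(f,\omega_1)$ has simple normal crossings, with the same ratios as $(f,\omega_2)$.

Let $Y\to Y_1$ be a resolution of $(f,\omega_1)$ that is an isomorphism near these points. All new vertical components are contracted to $q$, and (2) follows. $\square$

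**4.3.** *Proof of Theorem 4.1.* We use the data of Proposition 4.2.

*Step 1: the germs.* Let $-\beta\notin\frac1d\mathbb Z$ be a pole of $Z(\omega_1;s)$ of order less than $n$. By 4.2(3) there is an $E\in\mathcal E$ with $N_E\beta\notin\mathbb Z$.

For an elementary germ of type $j$ as in Lemma 2.3, with $N=N_E$, the number $\rho=\beta-\gamma/N$ is an integer. The function $G(N(s+\rho))$ has poles at most at $-\rho$ and $-\beta$, and its expansion at $-\beta$ starts with $cN^{-j}(s+\beta)^{-j}$. By Lemma 2.3(2) and descending induction on $j$, a finite sum of such functions cancels the principal part of $Z(\omega_1;s)$ at $-\beta$.

Do this for all such $\beta$. We obtain finitely many elementary germs, with zeta functions $G_k$, together with integers $\rho_k$ and divisors $E^{(k)}\in\mathcal E$ of multiplicity $N_k$. By construction all poles outside $\frac1d\mathbb Z$ of
$$\Phi(s)=Z(\omega_1;s)+\sum_kG_k\big(N_k(s+\rho_k)\big)$$
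have order $n$.

*Step 2: an ample divisor that preserves the positions.* Choose distinct general points $b_k\in E^{(k)}$. Then $b_k\ne q$, the map $Y\to X$ is an isomorphism near $b_k$, and $E^{(k)}$ is the only component through $b_k$. Take coordinates $(y,x)$ at $b_k$ with $E^{(k)}=\{y=0\}$.

Let $\hat X$ be the base change of $X$ to the completed local ring of $\mathbb C^n$ at $0$. The formal arcs $\{x=0\}$ at the points $b_k$ are finite over this ring, and define disjoint closed subschemes $\Gamma_k$ of $\hat X$. For a set $S$ of indices, possibly empty, let $I_S$ be the ideal of $\bigcup_{k\in S}\Gamma_k$. After replacing $A_0$ by a multiple, all sheaves $I_S(A_0)$ are globally generated.

Only now choose an integer $L$ larger than all $\operatorname{ord}_{E^{(k)}}A_0$. Let $J_k$ be the ideal sheaf $(x_1,\dots,x_{n-1},y^{LN_k})$, cosupported at $b_k$. On $\hat X$ we have
$$\prod_{k\in S}J_k=I_S+(f^L).$$
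So $(\prod_{k\in S}J_k)(A_0)$ is globally generated on $\hat X$, and by flat base change it is generated on $X$ at the points over $0$. It is also generated elsewhere, since it coincides with $\mathcal O(A_0)$ over $\mathbb C^n\setminus\{0\}$.

Let $X'\to X$ be the blowing-up of $LN_k$ successive points of $\Gamma_k$, for each $k$. Then $J_k$ becomes invertible, say equal to $\mathcal O(-\Delta_k)$. The last exceptional divisor $E_k$ satisfies
$$N_{E_k}=N_k,\qquad 0<\operatorname{ord}_{E_k}A_0=\operatorname{ord}_{E^{(k)}}A_0<LN_k=\operatorname{ord}_{E_k}\Delta_k .$$
All divisors $A_0-\sum_{k\in S}\Delta_k$ are globally generated. By convexity, $A_0-\sum t_k\Delta_k$ is semiample for all rational $t_k\in[0,1]$.

Take a vertical ample Cartier divisor $A'$ on $X'$ with $q\notin\operatorname{supp}A'$. For a small rational $\varepsilon>0$, the numbers $t_k=\operatorname{ord}_{E_k}(A_0+\varepsilon A')/(LN_k)$ lie in $[0,1]$. A suitable multiple $A$ of $A_0-\sum t_k\Delta_k+\varepsilon A'$ is then a vertical ample Cartier divisor with
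$$q\notin\operatorname{supp}A,\qquad\operatorname{ord}_{E_k}A=0\quad\text{for all }k .$$

*Step 3: the form.* The variety $Y'=Y\times_XX'$ is a resolution of $(f,\omega_1)$. Choose a divisor $C$, supported on the exceptional components $E$ of $X'\to X$, such that $\nu_E-\operatorname{ord}_EC$ is divisible by $N_E$ for all of them and equals $\rho_kN_k$ for $E=E_k$. It is Cartier, being supported in the smooth locus.

For $t$ large and divisible, multiply $\omega_1$ by a general section of $\mathcal O(C+tA)$, as in (1.4). Then apply Lemma 2.4, with the divisor $A$ and the germs of Step 1, at general points $p_k\in E_k$. We obtain $\omega=g\omega_1$, with $g$ a unit at $q$. By 4.2(2) and divisibility, all vertical components of $Y'$ not contracted to $q$ have integer ratio for $\omega$. Since $\operatorname{ord}_{E_k}A=0$, the ratio of $E_k$ is $\rho_k$. Therefore
$$Z_q(\omega;s)=Z_q(\omega_1;s),\qquad Z_{p_k}(\omega;s)=G_k\big(N_k(s+\rho_k)\big).$$

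Apply $(*)$ to $\omega_1$ with $\Sigma=\{q\}$, and to $\omega$ with $\Sigma$ consisting of $q$ and the $p_k$. It shows that $Z(\omega;s)-\Phi(s)$ has only integer poles. So all poles of $Z(\omega;s)$ of order less than $n$ lie in $\frac1d\mathbb Z$. By 4.2(1) there is a pole of order $n$ inducing $\lambda$. We finish by multiplying $\omega$ by a power of $f$. $\square$

**4.4.** *Proof of Theorem A.* For $k<n$, apply Theorem B to $B=(s+\beta)^k$, where $-\beta$ induces $\lambda$. The other poles induce the eigenvalue $1$.

For $k=n$, apply Theorem 4.1. The poles in $\frac1d\mathbb Z$ induce eigenvalues by (1.1), and those of order $n$ do so by Theorem C. $\square$

**Corollary.** *There is a finite set of polynomial forms with the following property. Let $o(\lambda)$ be the highest order of a pole inducing $\lambda$ of their zeta functions at $0$, with $o(\lambda)=0$ if there is no such pole. Then $o(\lambda)\ge\kappa(\lambda)$ for all $\lambda$, with equality if $\lambda^d\ne1$ or $\kappa(\lambda)\ge n-1$.*

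*If $\kappa$ does not take the value $n$, then one form suffices and equality holds for all $\lambda$.*

*Proof.* Take one form from Theorem B, where $B$ has for each $\lambda$ one root inducing $\lambda$, of multiplicity $\min(\kappa(\lambda),n-1)$. Add one form from Theorem 4.1 for each $\lambda$ with $\kappa(\lambda)=n$. The upper bounds follow from these two theorems and Theorem C. $\square$

**4.5.** *Note.* By specialization [Ve, 1.7], a pole of order $k$ of the topological zeta function gives a pole of order at least $k$ of the Hodge and motivic zeta functions. So Jordan blocks are realized by multiple poles of these finer invariants as well. The cancellation in (4.3), however, is an identity between rational numbers, and we claim Theorem 4.1 only for the topological zeta function.

## 5. Examples

**5.1.** *Example.* Let $f=y^2-x^3$ and $\omega=f^e g\,dx\wedge dy$, where $e\geq 0$ and the polynomial $g$ is not divisible by $f$. If $g(0)\ne0$, the poles are $-e-\frac56$ and $-e-1$.

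Suppose that $g(0)=0$, and first that $e=0$. The three exceptional curves of the minimal resolution of $f$ have ratios at least $\frac32$, $\frac43$ and $\frac76$, and the strict transform has $\nu=N=1$. When we blow up a further point over $0$, the number $\nu-N$ of the new curve is at least the sum of those of the vertical curves through that point. So all exceptional curves over $0$ have ratio greater than $1$, and $-1$ is the largest pole. For general $e$ the largest pole is $-e-1$.

Now take $B=(s+\frac56)(s+1)(s+\frac76)$, the Bernstein polynomial of $f$. By the above, the denominator of $Z(\omega;s)$ is never equal to $B(s+M)$ and never divisible by $B(s)$. Hence neither $Q$ nor $M$ can be omitted from Theorem B.

**5.2.** *Example.* Let $f=(x_1\cdots x_n)^2$. Its only eigenvalues are $\pm1$. The forms $dx$ and $x_1\cdots x_n\,dx$ show that $\kappa(-1)=\kappa(1)=n$. We claim that no polynomial form $g\,dx$ has two poles of order $n$. (A similar incompatibility for certain forms on a plane curve singularity was observed in [AG].)

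Let $P$ be a flat corner of ratio $\alpha$. By Theorem C we have $2\alpha\in\mathbb Z$. Near $P$ each $x_i$ is a unit times a monomial in $z$. The form $(x_1\cdots x_n)^{-2\alpha}g\,dx$ has nonzero integral over a small torus around $P$. This torus is therefore nonzero in $H_n((\mathbb C^*)^n)$, so the exponent vectors of the $n$ monomials are linearly independent. It follows that $dx/x$ is a unit times $dz/z$, and that $g$ is a unit times $(x_1\cdots x_n)^{2\alpha-1}$ at $P$.

A monomial valuation at $P$ with rationally independent weights takes distinct values on distinct monomials in $x$. Hence $(2\alpha-1,\dots,2\alpha-1)$ is a vertex of the Newton polyhedron of $g$. There is at most one vertex on the diagonal, which proves the claim. So in general Corollary 4.4 requires more than one form.

## References

[AG] E. Artal Bartolo, M. González Villa, *On maximal order poles of generalized topological zeta functions*, arXiv:1902.09815.

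[Ba] D. Barlet, *Contribution effective de la monodromie aux développements asymptotiques*, Ann. Sci. École Norm. Sup. 17 (1984), 293–315.

[CV] T. Cauwbergs, W. Veys, *Monodromy eigenvalues and poles of zeta functions*, Bull. London Math. Soc. 49 (2017).

[De] P. Deligne, *Théorie de Hodge II*, Publ. Math. IHÉS 40 (1971), 5–57.

[DL] J. Denef, F. Loeser, *Caractéristiques d'Euler–Poincaré, fonctions zêta locales et modifications analytiques*, J. Amer. Math. Soc. 5 (1992), 705–720.

[DLY] D. Davis, A. C. Lőrincz, R. Yang, *Archimedean zeta functions, singularities, and Hodge theory*, arXiv:2412.07849.

[Es] A. Esterov, *The monodromy conjecture for high-order poles, and norms of residue antiderivatives*, arXiv:2610.22111.

[KM] J. Kollár, S. Mori, *Birational geometry of algebraic varieties*, Cambridge Univ. Press, 1998.

[Ko] J. Kollár, *Singularities of the minimal model program*, Cambridge Univ. Press, 2013.

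[LY] A. C. Lőrincz, R. Yang, *Filtrations on D-modules and multiplicities of roots of Bernstein–Sato polynomials*, arXiv:2609.05215.

[MTV] A. Melle-Hernández, T. Torrelli, W. Veys, *On 'maximal' poles of zeta functions, roots of b-functions and monodromy Jordan blocks*, J. Topology 2 (2009), 517–526.

[NV] A. Némethi, W. Veys, *Generalized monodromy conjecture in dimension two*, Geom. Topol. 16 (2012), 155–217.

[NX] J. Nicaise, C. Xu, *Poles of maximal order of motivic zeta functions*, Duke Math. J. 165 (2016), 217–243.

[Ve] W. Veys, *Monodromy eigenvalues and zeta functions with differential forms*, Adv. Math. 213 (2007), 341–357.
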